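\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hilbert Schemes of Degree Five Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every arithmetic genus $g$ we list the irreducible components of the Hilbert scheme $H_{5,g}$ of locally Cohen-Macaulay space curves of degree five, with their dimensions. The number of components is asymptotic to $g^4/9600$. Almost all of them are families of multiple lines and, in contrast with lower degrees, such a component is not determined by the numerical type of its general member.
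\end{abstract}

\maketitle

\section{Introduction}

Linking a smooth space curve may produce a singular, disconnected or non-reduced curve, but never one with isolated or embedded points. The classification of space curves therefore takes place in the Hilbert schemes $H_{d,g}$ of locally Cohen-Macaulay curves of degree $d$ and arithmetic genus $g$ in $\PP^3$. A curve that is not planar has $g\le\frac12(d-2)(d-3)$, and for $d\ge2$ every such $g$ occurs \cite{genus}. Each degree thus gives infinitely many Hilbert schemes, most of which contain only non-reduced curves.

The irreducible components were known for all $g$ only when $d\le4$. The scheme $H_{2,g}$ is irreducible. Nollet \cite{nthree} found the components of $H_{3,g}$, about $|g|/3$ in number. Nollet and Schlesinger \cite{NS} found those of $H_{4,g}$, about $g^2/24$ in number. In degree five the answer was known for $g\ge0$: the schemes $H_{5,6}$ and $H_{5,3}$ are irreducible, $H_{5,2}$ and $H_{5,1}$ have two components, and $H_{5,0}$ has four \cite{MDP,nremark,AA,hconn}. Recently Schlesinger \cite{S} computed the dimensions of some families of $5$-lines (the case $b=0$ of Proposition \ref{five}) and exhibited three families in $H_{5,-14}$ with no inclusions among their closures. In his survey \cite{survey}, Hartshorne names the listing of components as the main obstacle in the study of these schemes.

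Our main result, Theorem \ref{main}, is the complete list of the irreducible components of $H_{5,g}$ and their dimensions, for all remaining $g$ and in any characteristic. They fall into seventeen series, and their number is
$$\frac{g^4}{9600}+O(|g|^3).$$
Corollary \ref{count} gives the exact number. For instance $H_{5,-1}$ has $8$ components and $H_{5,-100}$ has $14391$. Degrees three and four would suggest cubic growth. The exponent is four because a quasiprimitive $5$-line has one more discrete invariant than its Banica-Forster type records. We do not study how the components meet.

In \cite{NS} the families that are not components are removed one at a time, by constructing specializations. In degree five there are too many for this, and we use dimension estimates instead. In \S\ref{lines} we build curves by adding one line bundle at a time, as in \cite{BF,nthree,NS}. This bounds the dimension of each family from above. In \S\ref{flags} we deform a curve together with a flag of subcurves. This bounds the dimension of the Hilbert scheme from below, usually by much more than the standard $4d$. A family can be a component only if the two bounds are compatible, and in \S\ref{thick} and \S\ref{unions} this leaves very few cases that need an explicit deformation. The list is assembled in \S\ref{summary}. The lower bounds also show that one family should be deleted from the degree four table (Remark \ref{quartic}).

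\medskip
\noindent{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, of any characteristic. Curves are locally Cohen-Macaulay subschemes of $\PP^3$ of pure dimension one, and a family is a constructible subset of a Hilbert scheme. We write $L^{(2)}$ for the curve with ideal $\I_L^2$. A curve is \emph{planar at $P$} if it lies on a smooth surface near $P$.

A curve $C$ is \emph{generic} if it is a sufficiently general point of an irreducible component of $H_{5,g}$, and that component is then always called $X$. Thus $\dim_C H_{5,g}=\dim X$, and all the discrete invariants used below are constant near $C$.

\section{Multiplicity structures on lines}\label{lines}

A \emph{$d$-line} is a curve of degree $d$ supported on a line. A curve of degree at most five is \emph{thick} if it contains $L^{(2)}$ for some line $L$, and \emph{quasiprimitive} otherwise. A quasiprimitive curve is planar at all but finitely many points, so its subcurves are determined by their cycles.

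By Banica and Forster \cite[\S3]{BF}, the subcurves $L=W_1\subset\dots\subset W_d=W$ of a quasiprimitive $d$-line satisfy $\I_{W_i}/\I_{W_{i+1}}\cong\LL^i(D_i)$. Here $\LL$ is a line bundle of degree $a\ge-1$ on $L$, and the $D_i$ are effective divisors with $D_1=0$ and $D_i+D_j\le D_{i+j}$. The \emph{type} of $W$ is $(a,\deg D_2,\dots,\deg D_{d-1})$, and
$$g(W)=1-d-\tbinom d2a-\textstyle\sum\deg D_i.$$
We write $Z=W_2$ for the underlying double line.

Let $L$ be a line or a smooth conic contained in a curve $Y$. Write $\OO_L(\mu)$ for the line bundle of degree $\mu$ on $L$, and set
$$\E_Y=(\I_Y\otimes\OO_L)/\text{torsion}.$$
The curves $Y'\supset Y$ with $\I_Y/\I_{Y'}\cong\OO_L(\mu)$ correspond to the surjections $\E_Y\to\OO_L(\mu)$, up to scalars. We say that $Y'$ is obtained by adding a \emph{layer} of degree $\mu$ to $Y$. Its genus is $g(Y)-\mu-1$.

\begin{lemma}\label{layer}
\begin{enumerate}
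\item Suppose that $\E_Y$ has rank two and that $Y$ admits a layer of degree $\mu$. Put $s=2\mu+1-\deg\E_Y$. Then these layers depend on $\max(s,0)$ parameters. The bundle $\E_Y^\vee(\mu)$ has no $H^1$ if $s\ge0$, and is globally generated if $s\ge1$.
\item Let $(Y,L)$ vary in an irreducible family $S$ on which the rank and degree of $\E_Y$ are constant. Suppose $H^1(\E_Y^\vee(\mu))=0$ whenever $Y$ admits a layer of degree $\mu$. Then the resulting curves $Y'$ form an irreducible or empty family.
\end{enumerate}
\end{lemma}

\begin{proof}
A surjection gives an exact sequence $0\to\OO_L\to\E_Y^\vee(\mu)\to\OO_L(s-1)\to0$, and (1) follows. For (2), consider the relative Quot scheme of quotients of $\I_Y\otimes\OO_L$ with the Hilbert polynomial of $\E_Y$. It is proper and bijective over $S$, hence irreducible, and over it the $\E_Y$ form a vector bundle. The layers form an open subset of a projective bundle over the open set where $H^1$ vanishes.
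\end{proof}

The following notation is used throughout. Let $W$ be a quasiprimitive multiple line with support $L$, and let $R$ be a curve, possibly empty, that does not contain $L$. Put
$$Y_i=R\cup W_i,\qquad M_i=\I_{Y_i}/\I_{Y_{i+1}}\cong\OO_L(\mu_i),\qquad r=a-\mu_1,$$
$$\ell=\length(R\cap L),\qquad m=\length(\I_L\OO_R/\I_L^2\OO_R).$$
Comparing genera, $\mu_i=ia+\deg D_i-\length(W_{i+1}\cap R)+\length(W_i\cap R)$.

\begin{lemma}\label{tower}
\begin{enumerate}
\item $\E_{Y_1}$ is a subsheaf of $\I_L/\I_L^2$ with quotient $\I_L\OO_R/\I_L^2\OO_R$, and $0\le r\le m$. If $H$ is a general plane through $L$, then $m$ is at most the length of the part of $R\cap H$ supported on $L$. In particular $m\le\deg R$. If $Y_1$ is planar at the points of $R\cap L$, then the quotient is isomorphic to $\OO_{R\cap L}$ and $m=\ell$.
\item The kernel $K_i$ of $\E_{Y_{i+1}}\to\E_{Y_i}$ is a line bundle. It is generated by the image of $\I_L\I_{Y_i}$, which is $\LL\otimes M_i$, together with lifts of the torsion of $\I_{Y_i}\otimes\OO_L$. Hence $\deg K_i=a+\mu_i+\theta_i$ with $\theta_i\ge0$, and $\theta_i=0$ if $Y_i$ is a local complete intersection along $L$.
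\item A layer added to $Y_{i+1}$ gives a quasiprimitive structure on $L$ if and only if its surjection is nonzero on $K_i$. Hence $\mu_{i+1}\ge\mu_i+a+\theta_i$. If $\mu_1\ge0$, every such value of $\mu_{i+1}$ occurs, and the map $K_i\to M_{i+1}$ can be any nonzero map.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\E_{Y_1}$ is the image of $\I_R\cap\I_L$ in $\I_L/\I_L^2$, which identifies the quotient. Its image in $\LL$ is $M_1$, so $0\le r\le m$. Let $P\in R\cap L$, put $I=\I_L\OO_{R,P}$, and let $h$ be an equation of $H$. Then
$$\length(I/I^2)\le\length(I/hI)=\length(\OO_{R,P}/h).$$
If $Y_1$ is planar at $P$, then $I$ is generated by a nonzerodivisor. This proves (1).

At a general point of $L$ we may write $\I_{Y_{i+1}}=(y,x^{i+1})$, and there $K_i$ is generated by $x^{i+1}$. So the multiplication map $\I_L\otimes\I_{Y_i}\to\E_{Y_{i+1}}$ factors through an injection of $\LL\otimes M_i$. This gives (2) and the first claim in (3). The quotient $\E_{Y_{i+1}}/K_i$ is $\ker(\E_{Y_i}\to M_i)$. It injects into $\I_L/\I_L^2$, so it has negative degree. If $\mu_1\ge0$, then $\deg K_i\ge0$ and the extension splits, which gives the last claim.
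\end{proof}

By (2) we have $\deg\E_{Y_{i+1}}=\deg\E_{Y_i}+a+\theta_i$. So the integer $s$ of Lemma \ref{layer} for the $i$th layer is
\begin{equation}\label{steps}
s_i=2\mu_i+m+3-(i-1)a-\theta_1-\dots-\theta_{i-1}.
\end{equation}
Moreover
\begin{equation}\label{positive}
s_1=2a-2r+m+3,\qquad s_{i+1}\ge s_i+a .
\end{equation}
In particular all $s_i$ are nonnegative when $a\ge0$ and $\deg R\le3$.

For a quasiprimitive $5$-line of type $(a,b,c,e)$ we now put $j=\deg\min(D_2,D_3-D_2)$ and
$$n_1=e-c-b+j,\qquad n_2=c-b-j,\qquad n_3=b-j,\qquad n_4=j.$$
Then $-g=10a+n_1+2n_2+4n_3+5n_4+4$.

\begin{prop}\label{five}
The integers $n_i$ are nonnegative. The quasiprimitive $5$-lines with given $a,n_1,\dots,n_4$ that contain no plane quartic form a family of dimension at most
$$8-2g-6a-b=13+3g(W_2)+g(W_3)-2g.$$
For any $a\ge0$ and $n_i\ge0$ this family is nonempty and irreducible, and has exactly this dimension.
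\end{prop}

\begin{proof}
Take $R$ empty. Since $L$ and $Z$ are local complete intersections, $\theta_1=\theta_2=0$. In suitable local coordinates $x,y,t$ we have
$$\I_Z=(x^2,y),\qquad \I_{W_3}=(py-qx^2,xy,y^2,x^3),$$
where $p,q$ are functions of $t$ without common zero and $p$ is an equation of $D_2$. Away from $D_2$ the curve $W_3$ is a local complete intersection. At a point of $D_2$ we may take $q=1$. The first three elements then generate $\I_{W_3}$, and $py^2\in\I_L\I_{W_3}$. So $y^2$ generates the torsion of $\I_{W_3}\otimes\OO_L$. In $K_3$ we have $y^2=x^4/p^2$. Therefore
$$K_3=\LL^4(\max(D_3,2D_2)),\qquad\theta_3=b-j.$$
The inequality $\mu_4\ge\mu_3+a+\theta_3$ now reads $n_1\ge0$, and clearly $n_2,n_3,n_4\ge0$.

If $a=-1$, then $c\ge1$, since otherwise $W_4$ is a plane quartic. In that case $s_1=1$, $s_2=2b$ and $s_3=2c-1\ge1$. So by (\ref{positive}) all $s_i$ are nonnegative, whatever the value of $a$.

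The divisor $D_3-D_2$ is the zero scheme of $K_2\to M_3$. We have $\E_{W_3}/K_2\cong\OO_L(-a-b-2)$ and $H^1(\OO_L(4a+b+c+2))=0$, so $\Hom(\E_{W_3},M_3)\to\Hom(K_2,M_3)$ is onto. For fixed $W_3$, requiring $D_3-D_2$ to contain one of the finitely many subdivisors of $D_2$ of degree $j$ thus imposes $j$ independent linear conditions. The dimension is at most
\begin{equation}\label{dimfive}
4+s_1+s_2+(s_3-j)+s_4=16-4a-b+2(\mu_2+\mu_3+\mu_4)=8-2g-6a-b.
\end{equation}

Now let $a\ge0$. Choose $Z$, and effective divisors $E,E',E''$ on $L$ of degrees $n_4,n_3,n_2$ with $E'\cap E''=\emptyset$. Then choose $W_3$ with $D_2=E+E'$, and $W_4$ with $D_3-D_2=E+E''$. By Lemma \ref{tower}(3), each of these two choices runs over a nonempty open subset of a projective bundle. Lemma \ref{layer} applies to the last layer, and the family has dimension (\ref{dimfive}).
\end{proof}

\section{Deformations of flags of curves}\label{flags}

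Projection from a line $\Lambda$ identifies $\PP^3\setminus\Lambda$ with the total space of $\OO_{\PP^1}(1)^2$. Write $\pi$ for the map to $\PP^1$. A curve of degree $d$ disjoint from $\Lambda$ is finite and flat over $\PP^1$. It is therefore a section of the associated bundle with fibre $\mathrm{Hilb}^d(\Aff^2)$, a point of view familiar from \cite{OP}.

We use the following standard estimate \cite[II.1]{K}. Let $\V\to\PP^1$ be smooth, with relative tangent bundle $\mathcal T$, and let $\iota$ be a section. Then every component through $\iota$ of the scheme of sections has dimension at least $\chi(\iota^*\mathcal T)$. If $\iota$ lies in a Cartier divisor $\mathcal D$ that is smooth over $\PP^1$ at the general point of $\iota$, then the corresponding bound for sections of $\mathcal D$ is $\chi(\iota^*\mathcal T)-\chi(\iota^*\OO(\mathcal D))$.

For example, $\mathrm{Hilb}^d(\Aff^2)$ is smooth of dimension $2d$, and $GL_2$ acts on its volume form through the $d$th power of the determinant. So $\deg\iota^*\mathcal T=2d$, and we recover the known fact that every component of $H_{d,g}$ has dimension at least $4d$. In particular
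\begin{equation}\label{twenty}
\dim X\ge20 .
\end{equation}

The first improvement adapts the usual construction of nested Hilbert schemes of points as zero loci in projective bundles; compare \cite{Negut}.

\begin{prop}\label{hecke}
Let $C$ be a curve of degree $d$ that is planar at the general point of a line $L\subset C$. Let $R_0\subset\dots\subset R_n=C$ be curves with $\I_{R_i}/\I_{R_{i+1}}\cong\OO_L(\nu_i)$. Assume either that $L\not\subset R_0$, or that $R_0$ is generically reduced along $L$ and $\nu_0\ge-3$. Then
$$\dim_CH_{d,g}\ge\begin{cases}4d-1+2\nu_1&\text{if }n=2,\\ 4d-2+\nu_1+2\nu_2&\text{if }n=3.\end{cases}$$
\end{prop}

\begin{proof}
We construct the scheme of such flags one step at a time. The pair $(R_0,L)$ moves in a scheme all of whose components have dimension at least $4\deg R_0+4$. By Serre duality, $\Ext^2(\I_{R_0},\OO_L(\nu_0))$ is dual to $\Hom(\OO_L(\nu_0+4),\OO_{R_0})$, which vanishes by hypothesis. Also $\Ext^3(\I_{R_0},\OO_L(\nu_0))=0$. Near the given pair, $\Hom(\I_{R_0},\OO_L(\nu_0))$ is thus universally the kernel of a map of free modules whose ranks differ by $\chi(\I_{R_0},\OO_L(\nu_0))=\nu_0+1$. By Krull's theorem, the choice of a surjection up to scalars adds $\nu_0$ to our lower bound.

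Now let $i\ge1$, and work over the scheme of flags $R_0\subset\dots\subset R_i$. Locally on the base, choose a locally free resolution $0\to\mathcal F_1\to\mathcal F_0\to\I_{R_i}\to0$. The composite
$$\mathcal F_1^\vee\longrightarrow\mathcal Ext^2(\OO_{R_i},\OO_{\PP^3})\longrightarrow\mathcal Ext^2(\OO_L(\nu_{i-1}),\OO_{\PP^3})\cong\OO_L(2-\nu_{i-1})$$
is onto because $R_{i-1}$ is Cohen-Macaulay, and it kills the image of $\mathcal F_0^\vee$. Let $\mathcal G$ be the kernel of its restriction to $L$. This is a vector bundle, and after any base change $\mathcal Hom(\I_{R_i},\OO_L(\nu_i))$ is the kernel of
$$\mathcal F_0^\vee|_L(\nu_i)\longrightarrow\mathcal G(\nu_i).$$
The two ranks differ by two. At the given flag the kernel has rank two, so the cokernel is torsion. The hypercohomology of this complex therefore lies in degrees $0$ and $1$, and its Euler characteristic is $2\nu_i-\nu_{i-1}+4$. As before, this step adds $2\nu_i-\nu_{i-1}+3$ to the lower bound.

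Summing gives the stated numbers. Finally, $C$ contains only finitely many such flags, so the bound passes to $H_{d,g}$.
\end{proof}

\begin{corollary}\label{sixteen}
Suppose $C=R\cup Z$ is generic, where $Z$ is a double line with support $L\not\subset R$. Let $S$ be the family described by $(R,L)$ as $C$ moves in a dense open subset of $X$. Then $\dim S+m\ge16$. In particular $\dim S\ge13$.
\end{corollary}

\begin{proof}
We have $\dim X\le\dim S+\max(0,2\mu_1+m+3)$. On the other hand $\dim X\ge20$, and $\dim X\ge19+2\mu_1$ by Proposition \ref{hecke} with $R_0=R$.
\end{proof}

\begin{remark}\label{quartic}
The table in \cite[Theorem 6.2]{NS} includes the family $G_{7,1}\subset H_{4,g}$, of dimension $10-2g$. Its general curve is a triple line of type $(1,-3-g)$ together with a line meeting it in a triple point. Here $\mu_1=0$ and $\mu_2=-2-g$, so Proposition \ref{hecke} with $R_0=Y_1$ gives $\dim_CH_{4,g}\ge11-2g$. Hence $G_{7,1}$ is not a component. We do not use that table below.
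\end{remark}

For the second improvement we deform multiplication tables. Consider commutative algebras $A$ of dimension five with ideals $N\subset J$ of dimensions $2$ and $3$, such that
\begin{equation}\label{cond}
JN=0,\ \text{ and each element of $A$ has the same characteristic polynomial on $N$ and on $A/J$.}
\end{equation}
Choose a basis $1,f,\eta,v_1,v_2$ with $N=\langle v_1,v_2\rangle$ and $J=\langle\eta,v_1,v_2\rangle$. Let $\gamma$ be the scalar by which $f$ acts on $J/N$, and put $\xi=f-\gamma$. Then (\ref{cond}) says that the multiplication has the form
\begin{equation}\label{table}
\begin{gathered}
\xi^2=(\tr\Xi)\,\xi-\det\Xi+\alpha\eta+u,\qquad\xi\eta=\beta,\qquad\eta^2=\sigma\eta+\delta,\\
\xi v=\Xi v\quad(v\in N),\qquad\eta N=N^2=0,
\end{gathered}
\end{equation}
with scalars $\alpha,\sigma$, vectors $u,\beta,\delta\in N$ and $\Xi\in\mathrm{End}(N)$. By the Cayley-Hamilton theorem, the only conditions for associativity are $\xi^2\cdot\eta=\xi\cdot\xi\eta$ and $\xi\cdot\eta^2=\xi\eta\cdot\eta$. These read
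\begin{equation}\label{pfaff}
\det\Xi=\alpha\sigma,\qquad\Xi\beta=(\tr\Xi)\beta+\alpha\delta,\qquad\Xi\delta=-\sigma\beta .
\end{equation}
They become the five Pl\"ucker relations of $\mathrm{Gr}(2,5)$ on setting
$$\alpha=p_{12},\quad\sigma=p_{34},\quad\Xi=\begin{pmatrix}p_{13}&p_{14}\\p_{23}&p_{24}\end{pmatrix},\quad\beta=\begin{pmatrix}p_{15}\\p_{25}\end{pmatrix},\quad\delta=\begin{pmatrix}p_{45}\\-p_{35}\end{pmatrix}.$$
So the scheme $\mathcal A$ of these tables is the product of the affine cone over $\mathrm{Gr}(2,5)$ with an $\Aff^3$ whose coordinates are $\gamma,u$.

\begin{prop}\label{pluecker}
Let $C$ be a quasiprimitive curve of degree five. Let $C_2\subset C_3$ be subcurves of degrees $2,3$ and genera $g_2,g_3$ whose cycles satisfy $[C]=[C_2]+[C_3]$. Then:
\begin{enumerate}
\item $\dim_CH_{5,g}\ge17+3g_2+2g_3-2g$.
\item If $C_2$ and $C_3$ have the same support, then $\dim_CH_{5,g}\ge15+4g_2+g_3-2g$.
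\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be the closed subscheme defined by (\ref{cond}) in the Hilbert scheme of flags of subschemes of $\Aff^2$ of lengths $2,3,5$. Bases as above form a torsor over $V$, under the $12$-dimensional group $G$ of linear maps that fix $1$ and preserve $N$ and $J$. This torsor is the open subset of $\mathcal A\times\Aff^{10}$ consisting of tables together with two elements $x,y$ that generate the algebra. Over the vertex of the cone the algebra is local of embedding dimension at least three, so it is not generated by two elements. Hence the torsor is smooth, and $V$ is smooth of dimension $10+10-12=8$. Let $\V\to\PP^1$ be the associated bundle.

Take $\Lambda$ general. A general fibre of $C\to\PP^1$ is curvilinear, so its algebra is $k[f]/(h^2(f-\gamma))$ with $h$ quadratic. The ideals of $C_2$ and $C_3$ are $(h)$ and $(h(f-\gamma))$. Thus (\ref{cond}) holds on general fibres, hence on all fibres, and the flag defines a section $\iota$ of $\V$. Now let $N\subset J\subset A=\pi_*\OO_C$ be the ideals of $C_3$ and $C_2$, and put
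$$\lambda_1=\deg A/J=-1-g_2,\qquad\lambda_2=\deg J/N=g_2-g_3-1,\qquad\nu=\deg N=g_3-g-2.$$

Since $\omega_{\mathrm{Gr}(2,5)}=\OO(-5)$, the top-degree form
$$\alpha^{-2}\,d\alpha\,d\Xi\,d\beta\,d\gamma\,du\,dx\,dy$$
is regular and nowhere zero on the smooth locus of $\mathcal A\times\Aff^{10}$. The only units there are constants, so $G\times GL_2$ acts on the form by a character. This character can be read off on diagonal matrices. The weights of the coordinates, and those of $\mathrm{Lie}\,G$, give line bundles along $\iota$ with the following total degrees:
$$\begin{array}{c|c|c|c|c|c|c}
\alpha&\Xi&\beta&\gamma&u&x,y&\mathrm{Lie}\,G\\ \hline
\lambda_2-2\lambda_1&-4\lambda_1&\nu-2\lambda_1-2\lambda_2&-\lambda_1&\nu-4\lambda_1&2(\lambda_1+\lambda_2+\nu+5)&2\nu-4\lambda_1-\lambda_2
\end{array}$$
Adding these, with the first and last counted negatively, gives $\deg\iota^*\mathcal T=10-3\lambda_1+2\nu$. So $\chi(\iota^*\mathcal T)=18-3\lambda_1+2\nu$. As $C$ has finitely many subcurves, (1) follows.

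In case (2) we have $h(\gamma)=0$ on general fibres, so $\iota$ lies in the divisor $\mathcal D=\{\sigma=0\}$. Here $\deg\iota^*\OO(\mathcal D)=-\lambda_2$. On a general fibre take $f$ to be a generator of the algebra. Then $\alpha\ne0$ and $\Xi\ne0$, so $\sigma=\det\Xi/\alpha$ has nonzero differential. Subtracting $1-\lambda_2$ from the first bound gives (2).
\end{proof}

\section{Thick curves of degree five}\label{thick}

Let $C\supset L^{(2)}$ have degree five and multiplicity at least four along $L=\{x=y=0\}$. Such curves form irreducible families of four kinds.

If the multiplicity is four, then $C$ is obtained by adding a layer on $L$ to $Y=L^{(2)}\cup L'$, where $L'$ is a line.

\smallskip\noindent
$T_1$: the lines are disjoint. Then $\E_Y\cong\OO_L(-2)^3$ and the layer has degree $-g-2$. The dimension is $10-3g$.

\smallskip\noindent
$T_2$: the lines meet. Then $I_Y=(y^2,xy,x^2z)$ in suitable coordinates, so $g(Y)=1$ and $\E_Y\cong\OO_L(-2)^2\oplus\OO_L(-3)$. The layer has degree $-g$, and the dimension is $16-3g$.

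\smallskip
If $C$ is a $5$-line, its local ring at the generic point of $L$ has Hilbert function $(1,2,2)$ or $(1,2,1,1)$.

\smallskip\noindent
$T_3$: the Hilbert function is $(1,2,2)$. Then $\I_C$ is generated by $\I_L^3$ and $\psi=f_0x^2+f_1xy+f_2y^2$, where the $f_i$ are forms of degree $2-g$ on $L$ without common zero. The dimension is $12-3g$.

\smallskip\noindent
$T_{4,a}$: the Hilbert function is $(1,2,1,1)$. The two quadratic relations in the associated graded ring have a common linear factor, since coprime quadrics generate all cubics. This factor defines a double line $Z$, of some type $a$, and $C$ contains the $4$-line $Y$ with $\I_Y=\I_L\I_Z$, which has genus $-1-2a$. If locally $\I_Z=(x^2,y)$, then $\E_Y$ has basis $x^3,xy,y^2$. So $\E_Y$ is an extension of $\OO_L(-a-3)^2$ by $\LL^3$, necessarily split. The last surjection is nonzero on $\LL^3$, so the layer has degree $3a+b$ with $b\ge0$. Thus $-g=5a+b+2$, and the dimension is
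$$(7+2a)+(b+1)+2(4a+b+4)-1=9-3g-5a .$$

\begin{prop}\label{thickgeneric}
A generic thick curve belongs to $T_1$ with $g\le-4$, to $T_2$ with $g\le-3$, to $T_3$ with $g\le-5$, or to $T_{4,a}$ with $a\ge1$.
\end{prop}

\begin{proof}
Suppose first that $C=L^{(2)}\cup R$ with $L\not\subset R$. If $R$ is reduced, then $\dim X\le12$. If $R$ is a double line, Corollary \ref{sixteen} applies with $\dim S\le8$. Both are impossible, so $C$ lies in one of the four families. By (\ref{twenty}) there remain three cases to exclude.

\medskip\noindent{\bf Case 1:} $T_{4,a}$ with $a\le0$.
Here $Z$ is the divisor $2L$ on a plane or a smooth quadric, so it is a limit of reduced divisors $L+L_\tau$. The ideals $\I_L\I_{L+L_\tau}$ define a flat family of curves $L^{(2)}\cup L_\tau$ with limit $Y$. On this family $\E$ has rank three and constant degree $a-6$. By Lemma \ref{layer}(2), $C$ lies in the closure of $T_1$ or $T_2$, so it is not generic.

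\medskip\noindent{\bf Case 2:} $T_2$ with $g=-2$.
The ideal of $Y$ has a resolution
$$0\to\OO(-3)\oplus\OO(-4)\to\mathcal F=\OO(-2)^2\oplus\OO(-3)\to\I_Y\to0$$
whose matrix vanishes on $L$, and $C$ is given by a surjection $\phi:\mathcal F\to\OO_L(2)$. The kernel of $\phi|_L$ has rank two and degree $-9$. So there is $v\in H^0(\mathcal F(4))$, nonzero on $L$, with $\phi(v)=0$. Add $\tau v$ to the second column of the matrix. This gives a flat family $Y_\tau$, and $\phi$ induces surjections $\I_{Y_\tau}\to\OO_L(2)$, which define a deformation $C_\tau$ of $C$.

For a curve in $T_2$, the last layer is the only subsheaf of the structure sheaf that is a line bundle of degree two on a line. So $C_\tau\in T_2$ would force $\E_{Y_\tau}$ to have rank three. For $\tau\ne0$ it has rank two. Hence $C$ is not generic.

\medskip\noindent{\bf Case 3:} $T_3$ with $g=-3$ or $-4$.
The $f_i$ have degree $5$ or $6$, and we may assume them linearly independent. We claim that for a suitable basis $x,y$ of $U=H^0(\I_L(1))$ there are linear forms $\alpha,\kappa,\sigma$ on $L$, not all zero, with
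\begin{equation}\label{syz}
\alpha f_1^2-\kappa f_1f_2+\sigma f_2^2\equiv0\pmod{f_0}.
\end{equation}
In degree $5$ these are five linear equations in six unknowns. In degree $6$, let $\Gamma\subset L\times\PP^1$ be the divisor of type $(6,2)$ of pairs $(P,[y])$ such that $y$ divides $\psi(P)$. Its second projection $\mathrm{pr}$ is finite. The quotient $\psi/y=f_1x+f_2y$ is a section of $U\otimes\OO_\Gamma(6,1)$. Evaluating quadratic forms on it gives a map of rank six bundles
$$S^2(U^\vee)\otimes H^0(\OO_L(1))\otimes\OO_{\PP^1}\longrightarrow\mathrm{pr}_*\OO_\Gamma(13,2).$$
The target is the cokernel of an injection $\OO^8\to\OO(2)^{14}$, so it has degree $28$. Hence the map has a kernel at some point $[y]$, which proves the claim.

Now $\pi_*\OO_C=\OO\oplus\OO(-1)x\oplus\OO(-1)y\oplus N$. The bundle $N$ is generated by the classes $u,\beta,\delta$ of $x^2,xy,y^2$, subject to $f_0u+f_1\beta+f_2\delta=0$. Set
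$$\Xi\beta=\kappa\beta+\alpha\delta,\qquad\Xi\delta=-\sigma\beta.$$
The pair $(f_1,f_2)$ is unimodular modulo $f_0$, and (\ref{syz}) says that $f_1\beta+f_2\delta$ is an eigenvector of $\Xi$ modulo $f_0$. So $\Xi$ extends to a map $N\to N(1)$. The data $(\tau\Xi,\tau\alpha,\tau\sigma,u,\beta,\delta)$ satisfy (\ref{pfaff}). Thus (\ref{table}), with $\xi=x$ and $\eta=y$, defines a family of algebra structures on the bundle $\pi_*\OO_C$. For $\tau$ near $0$ they are generated by $x$ and $y$, so they define a deformation $C_\tau$ of $C$.

Suppose $C_\tau$ is supported on a line for some $\tau\ne0$. Then $x$ and $y$ each have a single eigenvalue on every fibre, so $\sigma=\kappa=0$ and the line is $L$. But then $x^2y=\tau\alpha\delta\ne0$ on $C_\tau$. So $C_\tau\notin T_3$ for $\tau\ne0$, and $C$ is not generic.
\end{proof}

\section{Multiple lines union a curve}\label{unions}

In this section all curves are quasiprimitive and contain no plane quartic. We keep the notation of \S\ref{lines}.

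Suppose $R$ is smooth and transversal to $L$ at a point $P\in R\cap L$. There are local coordinates with $\I_L=(x,y)$ and $\I_Z=(x^2,y)$ in which one of the following holds. In both, $p,q$ are functions of $t$ without common zero.
\begin{itemize}
\item[(A)] $R$ is tangent to $Z$ at $P$. Then $\I_R=(y,t)$, $\I_{Y_2}=(y,tx^2)$ and
$$\I_{Y_3}=(py-qtx^2)+\I_L\I_{Y_2}.$$
If $p(P)\ne0$, then $Y_3$ is planar at $P$ and $W_3\cap R$ has length $3$ there.
\item[(B)] $R$ is not tangent to $Z$ at $P$. Then $\I_R=(x,t)$, $\I_{Y_2}=(x^2,xy,ty)$ and
$$\I_{Y_3}=(pty-qx^2,xy)+\I_L\I_{Y_2}.$$
The length of $W_3\cap R$ at $P$ is $2$ if $q(P)\ne0$, and $1$ otherwise.
\end{itemize}
If all points of $R\cap L$ are transversal, then $r$ is the number of points of kind (A).

\begin{lemma}\label{triple}
Suppose $\deg R\le2$, $g(R)\ge-1$, and $Y_1$ is planar at the points of $R\cap L$.
\begin{enumerate}
\item For fixed $R,L,r,\mu_1,\mu_2$, the curves $Y_3$ depend on at most $\max(0,6+\ell+\mu_1+2\mu_2)$ parameters.
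\item Let $R$ be a line, and let $R$ and $L$ vary. The curves $Y_3$ with given $\ell,r,\mu_1,\mu_2$, if there are any, form an irreducible family of dimension $14+\mu_1+2\mu_2$. If $\ell=1$, then $\E_{Y_2}^\vee(\mu_2)$ is globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $m=\ell$ and $\theta_1=0$. The inverse image $\E'$ of $M_1\subset\LL$ in $\I_L/\I_L^2$ has colength $r$ and contains $\E_{Y_1}$. By Lemma \ref{tower}(1) there are finitely many such subsheaves. The double line $Z$ is determined by the surjection $\E'\to M_1$, and the surjections that arise form an open set.

Put $s_1'=2\mu_1+r+3=2a-r+3$. This is negative only if $a=-1$ and $r=\ell=2$. In that case $Y_2$ would be a quartic of genus at least two, hence planar. So $s_1'\ge0$, and $Z$ depends on $s_1'$ parameters. By (\ref{positive}) we have $s_2\ge s_1-1\ge s_1'-1$, so $s_2<0$ forces $s_1'=0$. Since $s_1'+s_2=6+\ell+\mu_1+2\mu_2$, this proves (1).

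Let $R$ be a line. If $\ell=0$, then (\ref{positive}) gives $s_2\ge0$. If $\ell=1$, it gives $s_2\ge1$ unless $a=-1$ and $r=1$. In that case $s_2=2\mu_2+5$ and $g(Y_3)=-\mu_2\le1$, so again $s_2\ge1$. The pairs $(R,L)$ form an irreducible family of dimension $8-\ell$, and Lemma \ref{layer} gives (2).
\end{proof}

\begin{prop}\label{threeR}
Let $C=R\cup W$ be generic, with $W$ a triple line and $R$ of degree two. Assume either that $R$ lies in a plane, or that $g(R)=-1$ and $Y_1$ is planar at the points of $R\cap L$. Then $R$ is smooth and transversal to $L$, and $\mu_1\ge1$.

Conversely, fix $g(R)\in\{0,-1\}$ and integers $0\le r\le\ell\le2$, $\mu_1\ge1$ and $\mu_2\ge2\mu_1+r$. The curves with these invariants and with $R$ smooth and transversal to $L$ form a nonempty irreducible family of dimension
$$18+\mu_1+2\mu_2=15+g(Y_1)+g(Y_2)-2g.$$
For its general member, $W\cap R$ consists of $r$ triple points and $\ell-r$ double points.
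\end{prop}

\begin{proof}
Proposition \ref{hecke} with $R_0=R$ gives $\dim X\ge18+\mu_1+2\mu_2$.

Suppose $Y_1$ is not planar at some $P\in R\cap L$. Then $R$ is a plane conic singular at $P$, and $L$ is not in its plane. Such pairs depend on at most $9$ parameters. Locally $\I_{Y_1}=(f,tx,ty)$, with $f$ a quadratic form in $x,y$. So $m=2$, $r=1$ and $s_1,s_2\ge0$. Therefore
$$\dim X\le9+s_1+s_2=18+\mu_1+2\mu_2-\theta_1,$$
with strict inequality unless $Z$ is a general double line of type $a$ on $L$. The class of $f$ in $\I_{Y_1}\otimes\OO_L$ is torsion. For general $Z$ it generates $\LL^2$ at $P$, whereas $\LL\otimes M_1=\LL^2(-P)$. So $\theta_1=1$, which contradicts the lower bound.

Thus Lemma \ref{triple} applies. The schemes $H_{2,0}$ and $H_{2,-1}$ are irreducible of dimension $8$. For fixed $R$, the lines with given $\ell$ depend on at most $4-\ell$ parameters. Hence $\dim X\le18+\mu_1+2\mu_2$, and equality forces $R$ to be smooth and transversal to $L$. Proposition \ref{hecke} with $R_0=Y_1$ gives $\dim X\ge19+2\mu_2$, so $\mu_1\ge1$.

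For the converse, the transversal pairs $(R,L)$ with $r$ marked intersection points form an irreducible family of dimension $12-\ell$. The two layers exist by Lemma \ref{tower}, and the bundles of homomorphisms involved are globally generated. So the family is irreducible of the stated dimension. For its general member $p(P)q(P)\ne0$ in (A) and (B).
\end{proof}

\begin{prop}\label{threetwo}
Let $C=W\cup Z'$ be generic, where $W$ is a triple line of type $(a,b)$ on $L$ and $Z'$ is a double line of type $a'$ on $L'\ne L$. Then $a'\ge1$, and either
\begin{enumerate}
\item $L\cap L'=\emptyset$ and $a\ge1$, or
\item $L$ meets $L'$ at a point where $C$ is planar, and $a\ge2$.
\end{enumerate}
For all such $a,a'$ and all $b\ge0$, the curves of either kind form a nonempty irreducible family of dimension $15+4g_2+g_3-2g$, where $g_2=g(L\cup L')$ and $g_3=g(Z\cup L')$.
\end{prop}

\begin{proof}
Proposition \ref{threeR}, applied to $R=Z'$, shows that $a'\ge0$. It also shows that $a'\ge1$ if the lines are disjoint or if $C$ is planar where they meet.

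Now take $R=L'$. The curve $C$ is obtained from $Y_3=W\cup L'$ by adding a layer of some degree $\mu'$ on $L'$. Let $r'\le m'\le3$ be the integers of \S\ref{lines} for the double line $Z'$ and the residual curve $W$. Since $a'\ge0$, we have $s'=2\mu'+m'+3\ge0$. By Lemma \ref{triple}(2),
\begin{equation}\label{dim32}
\dim X\le17+m'+\mu_1+2\mu_2+2\mu'=12+m'+g_2+g_3-2g.
\end{equation}
If the lines are disjoint, then $m'=0$ and $g_2=-1$. If they meet, then $g_2=0$. Comparing with Proposition \ref{pluecker}(2), we find that equality holds in (\ref{dim32}), and that $m'=3$ if the lines meet. So $Y_3$ is general in its family, and $\dim X=15+4g_2+g_3-2g$. Proposition \ref{pluecker}(1) now gives $g_3\le g_2-2$, that is, $\mu_1\ge1$. This settles the disjoint case.

Suppose the lines meet at $P$. By Lemma \ref{triple}(2), $p(P)q(P)\ne0$. If $P$ were of kind (B), we would have $\I_W=(pty-qx^2,xy,y^2)$ and $\I_{L'}=(x,t)$. Then $\I_{L'}\OO_W/\I_{L'}^2\OO_W$ would have basis $x,t$, so $m'=2$. Hence $P$ is of kind (A), and $a=\mu_1+1\ge2$.

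We may now write $\I_{Y_3}=(y,tx^3)$. The curve $C$ is planar at $P$ exactly when the last surjection is nonzero on $tx^3$ at $P$, that is, when $r'=3$. If $s'\ge1$, this holds for a general layer by Lemma \ref{layer}(1). If $s'=0$, then $r'=a'-\mu'\ge3$, so it holds again.

The curves of kind (2) with given $a,b,a'$ form an irreducible family of the stated dimension, by Lemmas \ref{triple}(2) and \ref{layer}. To see that it is nonempty, start with $Z'$ and a line $L$ tangent to it at $P$. Add general layers on $L$ of degrees $a-2$ and $2a+b-2$. By global generation, the successive ideals at $P$ have the form $(y,t^2x^i)$.
\end{proof}

\begin{prop}\label{fourone}
Let $C=W\cup R$ be generic, where $R$ is a line and $W$ is a $4$-line of type $(a,b,c)$. Then $a\ge1$ and one of the following holds, the intersections being written as divisors on $R$:
\begin{enumerate}
\item $W\cap R=\emptyset$;
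\item $W\cap R=4P$ and $(a,b)\ne(1,0)$;
\item $Z\cap R=P$, $W_3\cap R=W\cap R=2P$, and $b\ge1$;
\item $W_3\cap R=P$, $W\cap R=2P$, and $c>b$.
\end{enumerate}
For each type with $a\ge1$ and $0\le b\le c$ satisfying these restrictions, the curves of each kind form a nonempty irreducible family. Its dimension is
\begin{equation}\label{dim41}
17-a+2\mu_2+2\mu_3=14+g(Z)+2g(Y_2)-2g,
\end{equation}
and this is at least $18+\mu_2+2\mu_3$.
\end{prop}

\begin{proof}
We compute $\theta_2$. If $\ell=0$, or if $P=R\cap L$ is of kind (A), then $Y_2$ is a local complete intersection and $\theta_2=0$. In case (B) the torsion of $\I_{Y_2}\otimes\OO_L$ is generated by $xy$. In $K_2$ we have $xy=(q/pt)x^3$, while the image of $\I_L\I_{Y_2}$ is generated by $x^3/p$. So $\theta_2=1$ if $q(P)\ne0$, and $\theta_2=0$ if $q(P)=0$. By Lemma \ref{triple}(2), the latter is one nontrivial linear condition on the second layer.

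For given $\mu_1,\mu_2$ we thus have four irreducible families of curves $Y_3$:
$$\begin{array}{l|c|c|c}
&\mu_1&\text{dimension}&s_3\\ \hline
\ell=0&a&14+a+2\mu_2&2\mu_3+3-2a\\
\text{(A)}&a-1&13+a+2\mu_2&2\mu_3+4-2a\\
\text{(B)},\ q(P)\ne0&a&14+a+2\mu_2&2\mu_3+3-2a\\
\text{(B)},\ q(P)=0&a&13+a+2\mu_2&2\mu_3+4-2a
\end{array}$$
If $s_3<0$, then (\ref{positive}) gives $s_2\le0$ and $s_1\le1$, so $\dim X\le9$, which is absurd. Hence $C$ lies in one of four irreducible families, each of dimension (\ref{dim41}). Proposition \ref{pluecker}(1), for the flag $Z\subset Y_2$, gives $g(Z)\le-2$, that is, $a\ge1$. Proposition \ref{hecke} with $R_0=Y_1$ gives $\dim X\ge18+\mu_2+2\mu_3$, that is, $\mu_2\ge a+1$.

For $a\ge1$, Lemma \ref{tower}(3) shows that the families are nonempty precisely when $\mu_2\ge\mu_1+a$ and $\mu_3\ge\mu_2+a+\theta_2$. It remains to describe their general members.

In the first family, $(\mu_2,\mu_3)=(2a+b,3a+c)$. The general member of the second is planar at $P$, so $W\cap R=4P$ and $(\mu_2,\mu_3)=(2a+b-1,3a+c-1)$. In the third, $y^2\in\I_Z^2\subset\I_W$, so $W\cap R=2P$ and $(\mu_2,\mu_3)=(2a+b-1,3a+c)$. In the fourth we may change $y$ so that $\I_{Y_3}=(x^3,xy,ty)$. For a general last layer, $\I_W$ contains $ty-q'x^3$ with $q'(P)\ne0$. So $W\cap R=2P$ and $(\mu_2,\mu_3)=(2a+b,3a+c-1)$. The inequalities on $\mu_2$ and $\mu_3$ now become the stated restrictions.
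\end{proof}

\section{The Hilbert schemes $H_{5,g}$}\label{summary}

The cases $g\ge2$ were recalled in the introduction, so let $g\le1$. In the table, $\rho$ is the genus of the reduced support, which has at worst nodes. The letters $Z,Z'$ denote double lines of types $a,a'$, and $L'$ denotes a line. The letter $W$ denotes a quasiprimitive multiple line of the indicated type, with $0\le b\le c$.

\begin{thm}\label{main}
For $g\le1$, the irreducible components of $H_{5,g}$ are the closures of the following families. There is one component for each choice of the discrete data.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{5.2cm}|c|p{5.0cm}|}
\hline
Label&General curve&Dimension&Restrictions\\ \hline
$F_0$&smooth curve&$20$&$g\ge-4$; see (a)\\ \hline
$F_1$&curve containing a plane quartic&$24-2g$&none\\ \hline
$F_2$&$Z\cup R$, $R$ smooth of degree $3$&$17+2\rho-2g$&$g\le\rho-2$; see (b)\\ \hline
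$F_3$&double conic $\cup\ L'$&$17+2\rho-2g$&$g\le\rho-2$, $\rho\in\{-1,0,1\}$\\ \hline
$F_4$&$Z\cup L'\cup Z'$, $Z\cap Z'=\emptyset$\newline $\length(Z\cap L')=2\ell$\newline $\length(Z'\cap L')=2\ell'$&$14+2\rho-2g$&$\ell,\ell'\in\{0,1\}$, $a>\ell$, $a'>\ell'$\newline $-g=a+a'-2\rho$\newline up to exchanging $Z$ and $Z'$\\ \hline
$F_5$&$W\cup R$, $W$ of type $(a,b)$\newline $R$ a conic or two skew lines\newline $W\cap R$ has $r$ triple points and $\ell-r$ double points&$14+2\rho+r-a-2g$&$0\le r\le\ell\le2$\newline $a>r$, $b\ge\ell-r$\newline $-g=3a+b+2-\rho-\ell-r$\\ \hline
$F_6$&$W\sqcup Z'$, $W$ of type $(a,b)$&$9-a-2g$&$a\ge1$, $a'\ge1$\newline $-g=3a+b+a'+4$\\ \hline
$F_7$&$W\cup Z'$, $W$ of type $(a,b)$\newline planar at the common point&$15-a-2g$&$a\ge2$, $a'\ge1$\newline $-g=3a+b+a'-2$\\ \hline
$F_8$&$W\sqcup L'$, $W$ of type $(a,b,c)$&$9-3a-2g$&$a\ge1$, $-g=6a+b+c+4$\\ \hline
$F_9$&$W\cup L'$, $W$ of type $(a,b,c)$\newline $W\cap L'=4P$&$13-3a-2g$&$a\ge1$, $(a,b)\ne(1,0)$\newline $-g=6a+b+c$\\ \hline
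$F_{10}$&$W\cup L'$, $W$ of type $(a,b,c)$\newline $W_2\cap L'=P$, $W_3\cap L'=2P$&$11-3a-2g$&$a\ge1$, $b\ge1$\newline $-g=6a+b+c+2$\\ \hline
$F_{11}$&$W\cup L'$, $W$ of type $(a,b,c)$\newline $W_3\cap L'=P$, $W\cap L'=2P$&$11-3a-2g$&$a\ge1$, $c>b$\newline $-g=6a+b+c+2$\\ \hline
$F_{12}$&quasiprimitive $5$-line with invariants $a,n_1,\dots,n_4$&$8-6a-n_3-n_4-2g$&$a\ge1$, $n_i\ge0$, $-g-4=$\newline $10a+n_1+2n_2+4n_3+5n_4$\\ \hline
$T_1$&thick $4$-line $\sqcup\ L'$&$10-3g$&$g\le-4$\\ \hline
$T_2$&thick $4$-line $\cup\ L'$, connected&$16-3g$&$g\le-3$\\ \hline
$T_3$&thick $5$-line, generic Hilbert function $(1,2,2)$&$12-3g$&$g\le-5$\\ \hline
$T_{4,a}$&thick $5$-line, generic Hilbert function $(1,2,1,1)$&$9-5a-3g$&$1\le a\le(-g-2)/5$\\ \hline
\end{tabular}
\end{center}
\begin{itemize}
\item[(a)] The data for $F_0$ are the degrees and genera of the connected components. There are $1,3,3,2,1,1$ choices for $g=1,0,-1,-2,-3,-4$ respectively.
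\item[(b)] There are fifteen choices for $F_2$. The support of $Z$ meets a plane cubic in $0$ or $1$ points; or a twisted cubic in $0$, $1$ or $2$ points; or a conic in $0$, $1$ or $2$ points and a line disjoint from the conic in $0$ or $1$ points; or three skew lines in $0$, $1$, $2$ or $3$ points. The values $\rho=1,0,-1,-2,-3$ occur $3,5,4,2,1$ times respectively.
\end{itemize}
\end{thm}

\begin{proof}
{\bf The families are irreducible of the stated dimensions.}
The smooth curves in $F_0$ are nonspecial, and for them this is classical.

The family $F_1$ is that of the extremal curves of \cite{MDP}. If $C$ contains a plane quartic $Y$, then $\I_Y/\I_C\cong\OO_L(2-g)$ for a line $L$, and $L\subset Y$ because $2-g>0$. The pairs $(Y,L)$ form an irreducible family of dimension $14$, and $\E_Y\cong\OO_L(-1)\oplus\OO_L(-4)$. By Lemma \ref{layer}, all curves containing a plane quartic form one irreducible family, of dimension $24-2g$.

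For $F_2$, $F_3$ and $F_4$, the support $B$ moves in an irreducible family whose dimension is $4\deg B$ minus the number of nodes. On each doubled component, $\E_B$ is a subsheaf of the conormal bundle, of colength the number of nodes on that component. So layers of every degree $\mu\ge0$ exist. Lemma \ref{layer} gives irreducible families, of dimension $19+2\mu$ for $F_2$ and $F_3$, and $18+2\mu+2\mu'$ for $F_4$. The restrictions in the table say that $\mu,\mu'\ge1$.

The remaining families were treated in Propositions \ref{threeR}, \ref{threetwo}, \ref{fourone} and \ref{five}, and in \S\ref{thick}.

\medskip\noindent{\bf No family lies in the closure of another.}
Smoothness is an open condition, so the families $F_0$ give components. They contain no other family, since all the dimensions are at least $20$. Every curve in $F_1$ has $H^1(\OO_C(1))\ne0$, while the general curve of every other family has $H^1(\OO_C(1))=0$. So $F_1$ contains no other family. Thickness is a closed condition, and $F_1$ has the largest dimension among the families with quasiprimitive general member. So $F_1$ is a component.

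Let $F\ne F'$ be two of the other families, and suppose $F\subset\overline{F'}$. Then $\dim F<\dim F'$, and a general $C\in F$ is a limit of general curves $C_t\in F'$. After a base change, each subcurve of $C_t$ has a flat limit. Removing its zero-dimensional associated points gives a subcurve of $C$ of the same degree, which we call its \emph{limit}. \emph{The genus of the limit is at least the genus of the original subcurve}; compare \cite[Remark 2.4]{NS}.

\smallskip
Suppose first that $C$ is quasiprimitive. Then so is $C_t$. Every double line in $C$ has genus at most $-2$. Hence
\begin{equation}\label{star}
\text{a reduced subcurve of degree two of $C_t$ has a reduced limit.}
\end{equation}
We distinguish three ways in which the multiplicities can change.

(i) $F'$ is in the series $F_2$. The support of $C_t$ has a limit $Y$, and $C$ is obtained from $Y$ by adding a layer of some degree $\mu$ on a line contained in $Y$. Then $\dim F'\le17+2g(Y)-2g=19+2\mu$. But $\dim F\ge19+2\mu$ in every case. For $F_2$, $F_4$ and $F_5$ this holds because all layers have positive degree. For $F_8,\dots,F_{11}$ it follows from Proposition \ref{fourone}, and for $F_{12}$ from (\ref{dimfive}). For $F_6$ the dimension is $17+5a+2b+2a'$, and $\mu$ is $2a+b$ or $a'$. For $F_7$ the dimension is $11+5a+2b+2a'$, and $\mu$ is $2a+b-2$ or $a'-3$; here we use $a+2a'\ge4$. A curve in $F_3$ has no multiple line.

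(ii) $F'$ is in the series $F_3$ and the conic degenerates. By (\ref{star}) its limit is a pair of distinct meeting lines, both multiple in $C$. So $F$ is in the series $F_7$. The support of $C_t$ has genus at least $-1$, but its limit $W_2\cup L'$ has genus $-a\le-2$. This is impossible.

(iii) $F'$ is in the series $F_5$, and the limit of the conic contains the limit of the support of the triple line. By (\ref{star}), $C$ is the union of a $4$-line and a line. By Propositions \ref{threeR} and \ref{fourone}, in the notation for $C$,
$$\dim F'\le15+g(Y_2)+g(Y_3)-2g=18+\mu_2+2\mu_3\le\dim F.$$

In all other cases, (\ref{star}) shows that $F$ and $F'$ belong to the same one of the groups
$$F_3;\qquad F_4;\qquad F_5;\qquad F_6,F_7;\qquad F_8,\dots,F_{11};\qquad F_{12}.$$
Within each group the dimension is given by a single formula, which is increasing in the genera of subcurves with prescribed cycles. For $F_3$ and $F_4$ this formula is in the table, and for the others it is in Propositions \ref{threeR}, \ref{threetwo}, \ref{fourone} and \ref{five}. Taking limits gives $\dim F'\le\dim F$, a contradiction.

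\smallskip
Now suppose that $C$ is thick. For $g\le-3$, no family other than $F_1$ has larger dimension than $T_2$, so $F\ne T_2$. For $g\le-5$, the families of larger dimension than $T_3$ consist of curves with a subcurve of positive genus, and these have $H^1(\OO_{C_t})\ne0$. A general curve in $T_3$ has $H^1(\OO_C)=0$, because the $f_i$ are linearly independent. So $F\ne T_3$.

Let $F=T_1$. Then $H^1(\OO_{C_t})=0$, and $C_t$ has a line as a connected component. Comparing dimensions leaves only $g=-4$, with $F'$ in the series $F_2$ or $F_3$ and $\rho=-1$. The thick $4$-line in $C$ is given by three general binary quartics. These have no linear syzygy, so the $4$-line lies on no quadric and on only four independent cubics. A double conic, however, lies on a quadric. In the case of $F_2$, the quartic in $C_t$ is obtained by adding a layer to a connected nodal cubic $Y$ of genus zero. It lies on at least $h^0(\I_Y(3))-h^0(\E_Y(3))\ge10-5$ independent cubics. Both cases contradict semicontinuity.

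Finally let $F=T_{4,a}$, which has dimension $11+b-2g$. We use three properties of $C$.
\begin{itemize}
\item Every quartic in $C$ has genus at most $-1-2a$. Indeed $\OO_C$ is filtered by line bundles on $L$ of degree at most $3a+b$.
\item The only double line $D$ with $\I_D\I_L^2\subset\I_C$ is $Z$. Indeed, the graded ring of $C$ at the generic point of $L$ is $k(L)[x,y]/(xy,y^2,x^4)$, so an element that kills $\I_L^2$ lies in $\I_Z$.
\item A triple line in $C$ other than $L^{(2)}$ contains $Z$, and so has genus at most $-5$. Indeed its ideal in $\OO_C$ is killed by $\I_L^2$, and hence lies in $\I_Z$.
\end{itemize}
The first property excludes $F'=T_1$ and $F'=T_2$. It also gives $\dim F'\le\dim F$ when $F'$ is in the series $F_2$ or $T_4$. The family $T_3$ is closed.

If $F'$ is in the series $F_5$, the subcurves $Y_1,Y_2$ of $C_t$ have genera at most $0$ and $-1-2a$. So $\dim F'\le14-2a-2g$. This exceeds $\dim F$ only if $(a,b)=(1,0)$ and both genus bounds are attained. Then $g=-7$ and $C_t$ has $(\mu_1,\mu_2)=(2,3)$, contrary to $\mu_2\ge2\mu_1$.

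The only other families of dimension greater than $11-2g$ are in the series $F_3$ and $F_4$, or in $F_7$ with $W$ of type $(2,*)$ or $(3,*)$. Their curves have subcurves $C_2\subset C_3$, of genera at least $-1$ and $-3$, with $\I_{C_2}\I_{C_3}\subset\I_{C_t}$. By the third property the limit of $C_3$ is $L^{(2)}$. By the second, the limit of $C_2$ is then $Z$. This is impossible because $g(Z)\le-2$.

\medskip\noindent{\bf Every component is in the table.}
Let $C$ be generic. By Proposition \ref{thickgeneric} and the description of $F_1$, we may assume that $C$ is quasiprimitive and contains no plane quartic. Let $B$ be its reduced support.

\medskip\noindent{\bf Case 1:} $\deg B=5$.
We claim that $H^1(\OO_C(1))=0$. Otherwise choose a minimal subcurve $Y$ with $H^1(\OO_Y(1))\ne0$. Duality gives a nonzero map $\OO_Y(1)\to\omega_Y$, which is injective by minimality. Hence $g(Y)\ge1+\frac12\deg Y$. Since $g\le1$, this forces $Y$ to be a plane quartic, a contradiction. A reduced space curve with $H^1(\OO_C(1))=0$ is smoothable \cite[\S29]{DT}, so $C$ is in the series $F_0$.

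\medskip\noindent{\bf Case 2:} $\deg B=4$.
Here $C=R\cup Z$ with $R$ a reduced cubic, and $\dim S+m\ge16$ by Corollary \ref{sixteen}. Reduced cubics form four irreducible families of dimension $12$, each with smooth general member.

Suppose $L$ passes through a singular point of $R$. Then $\dim S\le11+2$. If equality holds, the point is a double point and $L$ is a general line through it, so $m\le2$ by Lemma \ref{tower}(1). Either way $\dim S+m\le15$.

So $R$ is smooth at the points of $R\cap L$, and $m=\ell$. For fixed $R$, the lines with given $\ell$ and with $R\cup L$ not planar depend on at most $4-\ell$ parameters. Hence $R$ is general in its family and $L$ is transversal to it, which gives the configurations in (b). Finally (\ref{twenty}) gives $\mu_1\ge1$, so $C$ is in the series $F_2$.

\medskip\noindent{\bf Case 3:} $\deg B=3$.
If $C$ contains a triple line, it is in the series $F_5$ by Proposition \ref{threeR}. Otherwise $[C]=2[D]+[L']$, with $D$ reduced of degree two.

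Suppose $D$ is a smooth conic, and put $\ell=\length(D\cap L')$. The supports form an irreducible family of dimension $12-\ell$, and a layer of degree $\mu$ depends on $\max(0,2\mu+\ell+7)$ parameters. By (\ref{twenty}), $\mu\ge1$, so $C$ is in the series $F_3$.

Now suppose $D=L_1\cup L_2$, and put $\ell_i=\length(L_i\cap L')$. The curve $C$ is obtained from $B$ by adding a layer of degree $\mu$ on $L_1$, and then one of degree $\mu'$ on $L_2$.

If $L_1$ and $L_2$ are skew, both integers $s$ are nonnegative by (\ref{positive}). So $C$ lies in an irreducible family of dimension $18+2\mu+2\mu'$. Either layer may be added last, so Proposition \ref{hecke} gives $\mu,\mu'\ge1$. Thus $C$ is in the series $F_4$.

Suppose $L_1$ and $L_2$ meet. If one of the double lines were planar, Corollary \ref{sixteen} would apply to the other with $\dim S\le5+4+3$, which is impossible. So both have nonnegative type, and both integers $s$ are nonnegative. The supports depend on at most $11-\ell_1-\ell_2$ parameters. The two values of $m$ are at most $1+\ell_1$ and $2+\ell_2$. Hence
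$$\dim X\le20+2\mu+2\mu'=16+2g(B)-2g.$$
This contradicts Proposition \ref{pluecker}(1) for the flag $D\subset B$.

\medskip\noindent{\bf Case 4:} $\deg B=2$.
By Propositions \ref{threetwo} and \ref{fourone}, $C$ is in one of the series $F_6,\dots,F_{11}$.

\medskip\noindent{\bf Case 5:} $\deg B=1$.
Propositions \ref{five} and \ref{pluecker}(2) give
$$15+4g(W_2)+g(W_3)\le\dim X+2g\le13+3g(W_2)+g(W_3).$$
So $g(W_2)\le-2$, that is, $a\ge1$. Thus $C$ is in the series $F_{12}$.
\end{proof}

\begin{corollary}\label{count}
Let $N_g$ be the number of irreducible components of $H_{5,g}$. Then
\begin{align*}
\sum_{g\le1}N_gq^{-g}={}&q^{-1}+3+3q+2q^2+q^3+q^4+\frac{q^{-1}+4q+6q^2+6q^3+3q^4+2q^5-q^6}{1-q}\\
&+\frac{q^4+q^5+2q^6}{(1-q)(1-q^2)}+\frac{q^4+3q^5+5q^6+3q^7}{(1-q)(1-q^3)}+\frac{q^7}{(1-q)(1-q^5)}\\
&+\frac{q^5+q^8}{(1-q)^2(1-q^3)}+\frac{q^6+q^9+2q^{10}}{(1-q)(1-q^2)(1-q^6)}\\
&+\frac{q^{14}}{(1-q)(1-q^2)(1-q^4)(1-q^5)(1-q^{10})}.
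\end{align*}
In particular $N_g=g^4/9600+O(|g|^3)$. The number of components that do not consist of $5$-lines is $g^2/2+O(|g|)$.
\end{corollary}

\begin{proof}
The Laurent polynomial counts $F_0$. The first fraction counts $F_1,F_2,F_3,T_1,T_2,T_3$ and removes the types $(1,0,c)$ excluded from $F_9$. The other fractions count, in order, the series $F_4$; $F_5$; $T_4$; $F_6$ and $F_7$; $F_8$ to $F_{11}$; and $F_{12}$. Only the last has a pole of order five, and $4!\cdot2\cdot4\cdot5\cdot10=9600$. The two fractions before it contribute $2\cdot g^2/6+4\cdot g^2/24$, up to $O(|g|)$.
\end{proof}

\begin{example}
For $g=1,0,-1,\dots,-5$ we get $N_g=2,4,8,13,18,23,29$. The first two values agree with \cite{AA,hconn}. In the first new case, $H_{5,-1}$, the components are as follows.
\begin{enumerate}
\item Three components of dimension $20$. Their general curves are the disjoint unions of a rational quartic and a line, of a twisted cubic and a conic, and of a plane cubic and two lines.
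\item The extremal curves, of dimension $26$.
\item Four components of dimension $21$. Their general curves are obtained by doubling a line (three configurations) or a conic in a nodal curve of genus one.
\end{enumerate}
\end{example}

\begin{example}
Quasiprimitive triple or quadruple lines of a given type with $a\ge0$ form an irreducible family \cite{nthree,NS}. This fails in degree five, even at the level of components. The $5$-lines of type $(1,1,2,3)$ have genus $-20$, and $(n_1,n_2,n_3,n_4)$ is either $(0,1,1,0)$ or $(1,0,0,1)$. The two possibilities give distinct components of $H_{5,-20}$, both of dimension $41$.
\end{example}

\end{document}
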